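\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frl{{\mathfrak l}}
\newcommand\frn{{\mathfrak n}}
\newcommand\fru{{\mathfrak u}}
\newcommand\frz{{\mathfrak z}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The integral unitary dual of complex exceptional groups]{Unitary representations of complex exceptional groups with integral infinitesimal character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible unitary representations with integral infinitesimal character for complex $E_6$ and $E_7$, and for complex $E_8$ outside an explicit set of lowest $K$-types. We classify the spherical ones for all complex exceptional groups. All of these representations are of Arthur type.
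\end{abstract}

\maketitle

\section{Introduction}

The unitary dual of a complex simple Lie group is known for the classical groups and for $G_2$ (\cite{D79}, \cite{V86}, \cite{B89}). It is unknown for $F_4$, $E_6$, $E_7$ and $E_8$. Vogan's FPP conjecture, proved by Dong and Wong for complex groups \cite{DW24} and by Davis and Mason-Brown in general \cite{DM24}, confines the problem to a parallelepiped of infinitesimal characters. It does not say which representations in that region are unitary. At the vertices of the parallelepiped, and at integral points in general, Arthur's conjectures and the work of Barbasch and Vogan \cite{BV85} suggest a simple answer.

\begin{conjecture}\label{conj}
An irreducible representation of a complex simple Lie group with integral infinitesimal character is unitary if and only if it is a summand of a representation parabolically induced from a special unipotent representation tensored with a unitary character.
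\end{conjecture}

The `if' part is known in full generality; see \cite{AIMV26} and the references there. The converse was proved by Enright \cite{E79} for regular infinitesimal character, and for the classical groups and $G_2$ it follows from the classifications above. The work on Dirac series of complex exceptional groups, such as \cite{DW22}, also concerns regular infinitesimal characters. For the $p$-adic analogue, conjectured by Ciubotaru, see \cite{L26}. To our knowledge, the singular case has remained open for the four large exceptional groups, even for spherical representations.

In this paper we prove the following. Nodes are numbered as in Bourbaki.

\begin{theorem}\label{thm-main}
Let $G$ be a simply connected complex simple group. Let $\pi$ be an irreducible representation with integral infinitesimal character and lowest $K$-type $\eta$. Conjecture \ref{conj} holds for $\pi$ in each of the following cases:
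\begin{itemize}
\item[(a)] $G$ is exceptional and $\eta=0$;
\item[(b)] $G$ is of type $E_6$ or $E_7$, and $\eta$ is arbitrary;
\item[(c)] $G$ is of type $E_8$, and $\eta$ is not $\varpi_7$, $\varpi_1+\varpi_8$, $2\varpi_1+\varpi_8$ or a positive multiple of $\varpi_8$.
\end{itemize}
In all these cases the special unipotent representation can be taken to be spherical.
\end{theorem}

The classification is explicit. In case (a), the unitary representations correspond bijectively to the even nilpotent orbits of the dual Lie algebra (Theorem \ref{thm-sph}). For the other cases, Theorem \ref{thm-list} lists the Zhelobenko parameters. No computer calculation is used. We do not settle the non-spherical representations of $F_4$, nor the lowest $K$-types of $E_8$ excluded in (c).

The main tool is an inequality for the Casimir operator on the tensor product of $\pi$ with a finite-dimensional representation. It is modelled on Parthasarathy's Dirac inequality \cite{P80}, and is related to Vogan's notion of weak unipotence \cite{V84}. Kempf's optimality of the Jacobson--Morozov grading \cite{K78} gives an inequality in the opposite direction. The two together force a spherical parameter to come from an $\mathfrak{sl}_2$-triple. The idea of organizing spherical parameters by dual nilpotent orbits is taken from Barbasch and Ciubotaru \cite{BC09}. The passage to other lowest $K$-types uses bottom layer arguments, as in \cite{B89} and \cite{DW24}.

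\section{Preliminaries}

\subsection{Complex groups}
Let $G$ have Lie algebra $\frg$, Cartan subalgebra $\frh$, Weyl group $W$ and maximal compact subgroup $K$. We identify $\frh^*$ with a Cartan subalgebra of the dual Lie algebra $\frg^\vee$. Fix an invariant inner product on its real form, with roots of squared length $2$ in the simply laced case. Write $\xi^+$ for the dominant conjugate of a weight $\xi$. Write $F_\xi$ for the irreducible holomorphic representation, or the $K$-type, with extremal weight $\xi$.

By Zhelobenko's classification (see \cite{BV85}), the irreducible representations are the modules $J(\lambda,\mu)$, where $\eta=\lambda-\mu$ is a weight and the pair is taken modulo $W$. The lowest $K$-type is $F_\eta$. Put $\nu=(\lambda+\mu)/2$. For real $\nu$, the module is Hermitian if and only if some $w\in W$ fixes $\eta$ and negates $\nu$. We normalize forms to be positive on the lowest $K$-type. For every Levi subgroup $L$, the module $J(\lambda,\mu)$ is a constituent of $\Ind_L^GJ_L(\lambda,\mu)$.

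From now on $\lambda$ is integral. The spherical module is $Z(\lambda)=Z_G(\lambda):=J(\lambda,\lambda)$. We call $\lambda$ {\bf Dynkin} if $2\lambda$ is the neutral element of an $\mathfrak{sl}_2$-triple in $\frg^\vee$. By integrality, the corresponding nilpotent orbit is even. The {\bf zero set} of a dominant $\lambda$ is the set $S$ of nodes on which it vanishes.

\begin{theorem}[\cite{B89}, \cite{M13}]\label{thm-unip}
If $\lambda$ is Dynkin, the special unipotent representation $Z(\lambda)$ is unitary.
\end{theorem}

\begin{theorem}[\cite{BC05}, \cite{BC09}, \cite{DW24}]\label{thm-fpp}
Let $\lambda$ be dominant and $Z(\lambda)$ Hermitian. If the form is positive on the adjoint $K$-type, then $\lambda$ lies in the FPP, that is, $\langle\lambda,\alpha_i^\vee\rangle\le1$ for all $i$.
\end{theorem}

\subsection{Bottom layer $K$-types}
Let $\pi=J(\lambda,\mu)$ be Hermitian, with $\eta=\sum\eta_i\varpi_i$ dominant. Let $M$ be the standard Levi subgroup on the nodes with $\eta_i=0$. Then $\nu$ is the sum of its components $\nu_H$ on the simple factors $H$ of $M$. Each $\nu_H$ is integral, and $J_M(\lambda,\mu)$ is the product of the Hermitian modules $Z_H(\nu_H)$ and a unitary character.

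\begin{theorem}[Speh--Vogan; see {\cite[\S2.2]{DW24}}]\label{thm-bl}
Let $L\supset M$ be a standard Levi subgroup. If the highest weight of an $(L\cap K)$-type of $J_L(\lambda,\mu)$ is dominant for $G$, then its multiplicity and signature equal those of the corresponding $K$-type of $\pi$.
\end{theorem}

If $G$ is simply laced, this applies to the adjoint type of every simple factor of $M$ (\cite[Lemma 4.1]{DW24}).

\subsection{General strategy}
\begin{itemize}
\item[(I)] We introduce \emph{steps} $\lambda\to\lambda'$, and show that certain steps produce $K$-types of negative signature. We also compute the signature on the adjoint $K$-type (Section \ref{sec-cert}).
\item[(II)] We use these tools to show that a unitary spherical parameter is Dynkin (Section \ref{sec-sph}).
\item[(III)] We check that the negative $K$-types found for the factors of $M$ are bottom layer, and treat the few cases where they are not (Section \ref{sec-proof}).
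\end{itemize}

\section{Certificates of non-unitarity}\label{sec-cert}

\subsection{Steps}
Let $\fru_\lambda\subset\frg^\vee$ be the sum of the positive eigenspaces of $\operatorname{ad}\lambda$. It is the nilradical of a parabolic subgroup $P_\lambda$. The \emph{Richardson elements} for $\lambda$ form the dense $P_\lambda$-orbit in $\fru_\lambda$. They are the elements of $\fru_\lambda$ whose adjoint orbit has dimension $2\dim\fru_\lambda$.

\begin{definition}
For integral $\lambda,\lambda'$, we say that $\lambda\to\lambda'$ is a {\bf step} if $\fru_\lambda\cap\fru_{\lambda'}$ contains a Richardson element for $\lambda$.
\end{definition}

\begin{lemma}\label{lem-trans}
Let $\lambda\to\lambda'$ be a step, and let $X\neq0$ be a $U(\frg)$-module with infinitesimal character $\lambda$. Then $F_{\lambda'-\lambda}\otimes X$ has a non-zero summand with generalized infinitesimal character $\lambda'$.
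\end{lemma}

\begin{proof}
The argument uses cells, as in \cite{BV85}. Put $U=U(\frg)$ and $F=F_{\lambda'-\lambda}$. We may assume that $\lambda$ is dominant, with zero set $S$. After conjugating by $W_S$, we may assume that $\lambda'=w(\lambda')^+$, with $w$ longest in its double coset for the two stabilizers. Let $w_S$ be the longest element of $W_S$.

Let $Y$ be the simple Harish-Chandra bimodule that corresponds to $L(\lambda')$ under the Bernstein--Gelfand equivalence defined by the Verma module $M(\lambda)$. It has infinitesimal characters $(\lambda',\lambda)$ and contains the $K$-type $F$. The Gelfand--Kirillov dimension of $U$ modulo either annihilator of $Y$ depends only on the two-sided cell of $w$. The maximal ideal $I_\lambda$ arises in the same way from $w_S$. See \cite{J83} for these facts.

Let $N$ be the number of positive roots, $\frn\subset\frg^\vee$ the standard maximal nilpotent subalgebra, and $a$ Lusztig's function. The simple highest weight $\frg^\vee$-module supported on the Schubert variety of $w$ has Gelfand--Kirillov dimension $N-a(w)$. Its associated variety contains $\frn\cap w\frn$ (\cite{BB85}). Hence
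$$N-a(w)\ \ge\ \tfrac12\dim G^\vee\cdot(\frn\cap w\frn)\ \ge\ \dim\fru_\lambda\ =\ N-a(w_S),$$
because $\frn\cap w\frn\supset\fru_\lambda\cap\fru_{\lambda'}$. On the other hand $w\le_Rw_S$. So $w$ and $w_S$ lie in the same cell (\cite[P4, P10]{L03}). The right annihilator of $Y$ is a primitive ideal contained in $I_\lambda$ with the same Gelfand--Kirillov dimension, so it equals $I_\lambda$.

Thus $Y$ is a quotient of $F\otimes U/I_\lambda$, and so of $F\otimes U/\operatorname{Ann}X$. The projector onto the infinitesimal character $\lambda'$ is therefore a non-zero element of $\operatorname{End}F\otimes U/\operatorname{Ann}X$. This algebra acts faithfully on $F\otimes X$.
\end{proof}

\begin{lemma}\label{lem-steps}
{\rm(a)} Let $\lambda,\lambda'$ be dominant, and let $J$ be a set of nodes containing both zero sets. If $\lambda\to\lambda'$ is a step for the Levi subalgebra on $J$, then it is a step.

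{\rm(b)} In type $A_n$, both $\varpi_1\to\varpi_n$ and $\varpi_n\to\varpi_1$ are steps.

{\rm(c)} In type $A$ or $D$, let $m_j$ be the multiplicity of $j$ as an eigenvalue of $\lambda$ on the standard module $V$. Suppose that $j\ge1$ and $m_j>m_{j-1}$, and let $\xi$ be a weight of $V$ with $(\lambda,\xi)=j$. Then $\lambda\to\lambda'=\lambda-\xi$ is a step, and $(\lambda',\xi)=j-|\xi|^2\ge j-1$.
\end{lemma}

\begin{proof}
For (a), the dense orbit in $\fru_\lambda$ projects onto the dense orbit for the Levi subalgebra, and the kernel of the projection lies in $\fru_{\lambda'}$. For (b), use a highest root vector.

For (c), let $e$ be Richardson, so that $eV_{\ge i}\subset V_{\ge i+1}$ for all $i$. Since $m_j>m_{j-1}$, there is a hyperplane $V'\subset V_{\ge j}$ containing $V_{\ge j+1}+eV_{\ge j-1}$. Replace $V_{\ge j}$ by $V'$. In type $D$, also replace $V_{\ge1-j}$ by $(V')^\perp$. Then $e$ raises the new filtration as well. In type $D$ with $j=1$ this uses $(ev,v)=0$. The new filtration is that of $\lambda'$, up to conjugation by $P_\lambda$.
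\end{proof}

\subsection{A Casimir inequality}

\begin{proposition}\label{prop-cas}
Let $\pi=J(\lambda,\mu)$ be Hermitian, with lowest $K$-type of highest weight $\eta$. Suppose that $\lambda\to\lambda'$ is a step, that $\xi=\lambda-\lambda'\ne0$, and that
\begin{equation}\label{eq-cas}
2(\lambda',\xi)\ \ge\ (\eta,\xi^+).
\end{equation}
Then the form is indefinite on the $K$-types occurring in $F_\eta\otimes F_\xi\otimes F_\xi^*$. If $\eta=0$, $(\lambda',\xi)=0$ and $F_\xi$ is self-dual, then the $K$-type $F_{2\xi}$ can be omitted.
\end{proposition}

\begin{proof}
Put $F=F_{-\xi}$ and $c(\gamma)=(\gamma,\gamma+2\rho)$ for dominant $\gamma$, and let $c_F=c(\xi^+)$. Give $F\otimes\pi$ the product of the form on $\pi$ and a $K$-invariant inner product on $F$.

Let $x_i$ be an orthonormal basis of $\sqrt{-1}\operatorname{Lie}K\subset\frg$. The holomorphic action of $x_i$ on $\pi$ is $\frac12(k_i+p_i)$. Here $k_i$ is the complexified action of $K$, which is self-adjoint, and $p_i$ is the action of $x_i$ as an element of the real Lie algebra, which is skew-adjoint. The holomorphic Casimir operator of $F\otimes\pi$, minus those of the two factors, is therefore
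$$A+B,\qquad A=\sum x_i\otimes k_i=A^*,\qquad B=\sum x_i\otimes p_i=-B^* .$$
On a $K$-type $F_\tau$ inside $F\otimes F_\gamma$, the operator $A$ is the scalar $a_\gamma=\frac12\big(c(\tau)-c(\gamma)-c_F\big)$.

By Lemma \ref{lem-trans}, $F\otimes\pi$ has an irreducible quotient with holomorphic infinitesimal character $\lambda'$. On it, $A+B$ acts by
$$\kappa=|\lambda'|^2-|\lambda|^2-c_F .$$
Since $F\otimes F_\eta$ generates $F\otimes\pi$, the quotient map is non-zero on some $F_\tau\subset F\otimes F_\eta$. This gives a linear functional on $\operatorname{Hom}_K(F_\tau,F\otimes\pi)$ which is an eigenvector for $A+B$ with eigenvalue $\kappa$. Represent it by a vector $y=\sum y_\gamma$, decomposed according to the $K$-types $\gamma$ of $\pi$. Then $(A-B)y=\kappa y$ and $y_\eta\ne0$. Pairing with $y$ and taking real parts gives
\begin{equation}\label{eq-sum}
\sum_\gamma(a_\gamma-\kappa)\langle y_\gamma,y_\gamma\rangle=0 .
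\end{equation}

Each $F_\gamma$ in this sum lies in $F_\tau\otimes F_\xi$, so $c(\gamma)\le c(\tau)+c_F+2(\tau,\xi^+)$. Equality holds only for $\gamma=\tau+\xi^+$. Also $(\tau,\xi^+)\le(\eta,\xi^+)+|\xi|^2$. Hence
$$a_\gamma-\kappa\ \ge\ 2(\lambda',\xi)+|\xi|^2-(\tau,\xi^+)\ \ge\ 2(\lambda',\xi)-(\eta,\xi^+)\ \ge\ 0 .$$
For $\gamma=\eta$, one of the first two inequalities is strict, since $\eta=\tau+\xi^+$ makes the second strict. So \eqref{eq-sum} forces $\langle y_\gamma,y_\gamma\rangle<0$ for some $\gamma$ with $a_\gamma>\kappa$. In the special case of the statement, $a_\gamma=\kappa$ for $\gamma=2\xi^+$.
\end{proof}

Define the {\bf range} of $\xi$ at a node $j$ to be $\langle\xi^++(-\xi)^+,\varpi_j^\vee\rangle$. We need the following values.
\begin{itemize}
\item In type $A$, the standard module has range $1$ at every node.
\item In type $D_k$, the standard module has range $1$ at the two spin nodes and range $2$ at the remaining end node, which we call the \emph{vector node}.
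\item In type $D_6$, a half-spin module has range $3$ at its own node, $2$ at the other spin node, and $1$ at the vector node.
\item At the nodes $1,6$ of $E_6$, the modules of dimension $27$ and $78$ have range $2$. At the node $7$ of $E_7$, those of dimension $56$ and $133$ have range $3$ and $2$.
\end{itemize}

\begin{corollary}\label{cor-cas}
Let $G$ be simply laced, let $L\supset M$ be a standard Levi subgroup, and let $H$ be a simple factor of $L$. Suppose that the $H$-factor of $J_L(\lambda,\mu)$ satisfies the hypotheses of Proposition \ref{prop-cas}. Suppose also that whenever a node $i$ outside $L$ is adjacent to a node $j$ of $H$, the range of $\xi$ at $j$ is at most $\eta_i$. Then $J(\lambda,\mu)$ is not unitary.
\end{corollary}

\begin{proof}
The negative type has highest weight $\eta+\delta$, with $\delta$ a weight of $F_\xi\otimes F_\xi^*$. Since $\langle\delta,\alpha_i^\vee\rangle=-\langle\delta,\varpi_j^\vee\rangle\ge-\eta_i$, Theorem \ref{thm-bl} applies.
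\end{proof}

\subsection{The adjoint $K$-type}
Let $G$ be simply laced of rank $n$, and let $\lambda$ be an integral point of the FPP with zero set $S$. For $i\notin S$, each component of $S$ adjacent to $i$ has a minuscule flag variety, determined by its node adjacent to $i$. Let $Y_i$ be the product of these varieties. Put
$$p_i(q)=\sum_{0\le2d\le\dim Y_i}\big(b_{2d}(Y_i)-b_{2d-2}(Y_i)\big)q^d .$$
We refer to the coefficient of $q^d$ as the number of primitive classes of degree $d$.

\begin{proposition}\label{prop-adj}
{\rm(a)} The adjoint $K$-type has multiplicity $n-\sum_ip_i(1)$ in $Z(\lambda)$.

{\rm(b)} Suppose $-1\in W$. Then the number of negative copies of it is
$$E(\lambda)=\#\{\text{even exponents of }W_S\}-\sum_{i\notin S}\#\{\text{primitive classes of }Y_i\text{ of even degree}>0\}.$$
\end{proposition}

\begin{proof}
In the spherical principal series $I(\lambda)$, the multiplicity space of the adjoint type is $\frh$. A non-spherical constituent containing this type is $J(\lambda,\lambda-\beta)$ for a root $\beta$ with $(\lambda,\beta)=1$. So it is one of the modules $J_i=J(\lambda,s_i\lambda)$ with $i\notin S$, and it contains the adjoint type once.

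Near the base point of $G^\vee/P_\lambda$, the Schubert variety of the double coset $W_Ss_iW_S$ is the affine cone over $Y_i$. Its local intersection cohomology is the primitive cohomology of $Y_i$. Thus the Kazhdan--Lusztig polynomial for $J_i$ in $I(\lambda)$ is $p_i$, which proves (a).

The form of $I(t\lambda)$ on $\frh$ is given by the long intertwining operator. This is the ordered product over positive roots of the operators $(1+c_\beta s_\beta)/(1+c_\beta)$, with $c_\beta=t(\lambda,\beta)$. It is invertible for $t>1$, and tends to $w_0w_S=-w_S$ as $t\to\infty$ (compare \cite{BC05}, \cite{M26}). So for $t>1$ its negative index is $\dim\frh^{w_S}$. This is $n-|S|$ plus the number of even exponents of $W_S$.

The Cartan involution acts on the multiplicity space by $w_0=-1$. On the adjoint type, the invariant form is therefore the negative of the $c$-invariant form. By \cite[Theorem 20.6]{ALTV}, the $c$-signature of $I(t\lambda)$ for $t$ slightly above $1$ is the sum of the $c$-signatures of the constituents of $I(\lambda)$. In this sum, a copy of $J_i$ recorded by $q^d$ has sign $(-1)^d$; orientation numbers play no role because $\lambda$ is integral. So the copies with $d$ even are exactly those that are negative for the invariant form. Subtracting them, including the $n-|S|$ copies with $d=0$, gives (b).
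\end{proof}

\section{Spherical representations}\label{sec-sph}

\begin{theorem}\label{thm-sph}
Let $G$ be exceptional and $\lambda$ integral. Then $Z(\lambda)$ is unitary if and only if $\lambda$ is Dynkin.
\end{theorem}

One direction is Theorem \ref{thm-unip}. The rest of this section proves the other.

\subsection{Even Richardson orbits}
Let $e$ be Richardson for $\lambda$. Let $\frl$ be a minimal Levi subalgebra of $\frg^\vee$ containing $e$, with center $\frz$, and choose a triple $(e,h,f)$ in $\frl$.

We may assume that $\lambda$, $h$ and $\frz$ lie in one Cartan subalgebra. Indeed, $\frz$ centralizes $e$, so it lies in $\operatorname{Lie}P_\lambda$, and it also lies in the parabolic subalgebra defined by $h$. Choose a Cartan subalgebra containing $\frz$ in the intersection of the two. Conjugate $\lambda$ and $h$ into it by the unipotent radicals of their parabolics, and replace $e$ by its component of degree $2$ for the new $h$. This component is conjugate to $e$ and still lies in $\fru_\lambda$.

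With this choice, $\lambda\to h/2+\sigma$ is a step whenever $\sigma\in\frz$ and $h/2+\sigma$ is integral.

\begin{lemma}\label{lem-kempf}
The number $g=(\lambda-h/2,\,h/2)$ is non-negative. If $g=0$, then $\lambda-h/2\in\frz$.
\end{lemma}

\begin{proof}
This is a form of Kempf's theorem, and we give a direct proof. Let $V_k$ be the $k$-eigenspace of $\operatorname{ad}h$. The isomorphism $(\operatorname{ad}e)^k:V_{-k}\to V_k$ raises the filtration defined by $\lambda$ by at least $k$. So
$$\tr(\operatorname{ad}\lambda|V_k)-\tr(\operatorname{ad}\lambda|V_{-k})\ge k\dim V_k .$$
Multiplying by $k$ and summing over $k>0$ gives $(\lambda,h)\ge\frac12(h,h)$.

Suppose that equality holds, and let $e_1$ be the component of $e$ of degree $1$ for $\lambda$. Then $(\operatorname{ad}e_1)^2:V_{-2}\to V_2$ is an isomorphism. So $e_1$ lies in the open orbit in $V_2\cap\frl$, and it is distinguished in $\frl$. The semisimple element $\lambda-h/2$ commutes with $e_1$, so it is central in $\frl$.
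\end{proof}

\begin{proposition}\label{prop-even}
If $Z(\lambda)$ is unitary and $e$ is even, then $\lambda=h/2$.
\end{proposition}

\begin{proof}
Otherwise the step $\lambda\to h/2$ satisfies \eqref{eq-cas} by Lemma \ref{lem-kempf}.
\end{proof}

This settles $G_2$, whose Richardson orbits are all even. For other orbits we use the following variant.

\begin{lemma}\label{lem-odd}
Let $\Sigma$ span $\frz$. Suppose that for each $\sigma\in\Sigma$, the weights $\lambda_\pm=h/2\pm\sigma$ are integral and $(\lambda-\lambda_\pm,\lambda_\pm)\in|\sigma|^2\bZ$. If $Z(\lambda)$ is unitary, then $\lambda=h/2$ or $\lambda=h/2\pm\sigma$ for some $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ is none of the $h/2\pm\sigma$. By Proposition \ref{prop-cas}, both numbers
$$(\lambda-\lambda_\pm,\lambda_\pm)=g\pm(\lambda,\sigma)-|\sigma|^2$$
are negative, and hence at most $-|\sigma|^2$. So $g=0$ and $\lambda$ is orthogonal to $\Sigma$. Lemma \ref{lem-kempf} gives $\lambda=h/2$.
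\end{proof}

\subsection{Type $E_6$}
Here we prove a sharper statement, which is needed in Section \ref{sec-proof}.

\begin{proposition}\label{prop-e6}
Let $G$ be of type $E_6$. Suppose that $Z(\lambda)$ is Hermitian and $\lambda$ is not Dynkin. Then the form is indefinite on the $K$-types in $F\otimes F^*$, where $F$ has dimension $27$ or $78$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm-fpp}, we may assume that $\lambda$ is one of the $16$ symmetric integral points of the FPP. Ten of them are Dynkin. For four of the other six, Lemma \ref{lem-steps}(a) gives a step $\lambda\to\lambda-\xi$ with $\lambda-\xi$ dominant:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
zero set & $\xi$ & local step\\ \hline\hline
$\{1,6\}$ or $\{1,2,6\}$ & $\varpi_3-\varpi_1$ & (b) on $\{1,3\}$\\
$\{2\}$ & $\varpi_4-\varpi_2$ & (b) on $\{2,4\}$\\
$\{2,4\}$ & $\varpi_3+\varpi_5-\varpi_4$ & (c) on $D_4$: $(1,1,1,0)\to(1,1,0,0)$\\ \hline
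\end{tabular}
\end{center}
The first $\xi$ is a minuscule weight and the other two are roots. All three are non-negative combinations of simple roots, so \eqref{eq-cas} holds.

For the zero set $\{1,4,6\}$, of type $3A_1$, the element $e$ lies in the distinguished orbit $E_6(a_3)$. We have $|\lambda|^2=22$ and $|h/2|^2=18$. The vector $\xi=\lambda-h/2$ is non-zero, lies in the root lattice, and satisfies $|\xi|^2=4-2g$. Lemma \ref{lem-kempf} gives $g>0$. So $\xi$ is a root, and Proposition \ref{prop-cas} applies.

Finally, $\lambda=\varpi_3+\varpi_5$ is conjugate to $\rho_L+\frac12\alpha_6$, where $L$ is the Levi subgroup of type $A_4+A_1$ on $\{1,2,3,4,6\}$. So $Z(\lambda)$ is the spherical constituent of $\Ind_L^G\sigma$. Here $\sigma$ is trivial on the center and on $A_4$, and on $A_1$ it is four-dimensional with negative adjoint type. In the induced module, the adjoint $K$-type has signature $(1,1)$. By Proposition \ref{prop-adj}(a), both copies belong to $Z(\lambda)$.
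\end{proof}

\subsection{Types $F_4$, $E_7$ and $E_8$}
Assume that $Z(\lambda)$ is unitary. Its dominant parameter lies in the FPP, and we denote its zero set by $S$. The only non-even Richardson orbit in $F_4$ is $C_3$. In $E_7$ and $E_8$, the non-even Richardson orbits arise from the following types of $S$ (see \cite[\S3.4]{F03} and the duality tables in \cite[Ch.~13]{C85}).
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
$S$ in $E_7$ & orbit & $S$ in $E_8$ & orbit\\ \hline\hline
$A_3$ & $D_6(a_1)$ & $A_3$ & $E_7(a_1)$\\
$2A_2$ & $D_5+A_1$ & $A_4$ & $E_7(a_3)$\\
$A_4$ & $D_5(a_1)$ & $A_4+A_1$ & $E_6(a_1)+A_1$\\
$A_4+A_1$ & $A_4+A_1$ & $A_4+2A_1$, $2A_3$ & $D_7(a_2)$\\
$(A_5)'$ & $D_4(a_1)+A_1$ & $A_5$ & $D_6(a_1)$\\
 & & $A_4+A_2+A_1$ & $A_6+A_1$\\
 & & $A_6+A_1$ & $A_4+A_2+A_1$\\ \hline
\end{tabular}
\end{center}

Most of these are excluded because $E(\lambda)>0$:
\begin{itemize}
\item $S=A_4+kA_1$ with $k\le2$. There are two even exponents. A primitive class of positive even degree occurs only if $Y_i$ is $Gr(2,5)$, $Gr(2,5)\times\mathbb P^1$ or $\mathbb P^4\times\mathbb P^1\times\mathbb P^1$, and then there is just one. The diagram has a single branch node, so at most one $Y_i$ is of this kind.
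\item $S=2A_2$. There are two even exponents, and at most one $Y_i$ is $\mathbb P^2\times\mathbb P^2$.
\item $S=A_4+A_2+A_1$. The even exponents are $2,2,4$, and the positive even primitive degrees of $\mathbb P^4\times\mathbb P^2\times\mathbb P^1$ are $2,2$.
\item $S=A_6+A_1$. The even exponents are $2,4,6$, and those degrees for $Gr(2,7)\times\mathbb P^1$ are $2,4$.
\item $S=\{1,3,4,5,6\}$ in $E_7$. The even exponents are $2,4$, and the only such degree for $Gr(3,6)$ is $2$.
\end{itemize}

To the remaining cases we apply Lemma \ref{lem-odd}.

\smallskip
\noindent\underline{$C_3\subset F_4$, $D_6(a_1)\subset E_7$, $E_7(a_1)\subset E_8$.} Here $\frz$ is spanned by the coroot $\gamma$ of a long root of $\frg^\vee$, and we normalize $|\gamma|^2=2$. The roots outside $\frl$ and this $\mathfrak{sl}_2$ take half-odd values on both $h/2$ and $\gamma/2$. Inner products of integral weights lie in $\frac12\bZ$. So the lemma applies with $\Sigma=\{\gamma/2\}$. The weights $(h\pm\gamma)/2$ are Dynkin.

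\smallskip
\noindent\underline{$D_6(a_1)\subset E_8$.} In the usual coordinates $h/2=(4,3,2,1,1,0,0,0)$. Take $\Sigma=\{\epsilon_7,\epsilon_8\}$. Each $\pm\sigma$ is half the sum of two orthogonal roots that are orthogonal to $\frl$. So $h/2\pm\sigma$ is Dynkin.

\smallskip
\noindent\underline{$D_7(a_2)\subset E_8$, with $S=2A_3$.} Here $h/2=(4,3,2,2,1,1,0,0)$ and $\Sigma=\{\epsilon_8\}$. The lemma gives $|\lambda|^2=36$. But $\lambda$ is conjugate to $\varpi_1+\varpi_5$ or $\varpi_2+\varpi_5$, of squared length $40$ or $52$.

\smallskip
\noindent\underline{$D_4(a_1)+A_1\subset E_7$, with $S=\{3,4,5,6,7\}$.} Here $\lambda$ is conjugate to $\varpi_1+\varpi_2$, and $|\lambda|^2=19/2$. In coordinates for $D_6\times A_1$, we have $h/2=(2,1,1,0,0,0)+\gamma/2$. Take $\Sigma=\{\epsilon_5,\epsilon_6\}$. Then $|\lambda_\pm|^2=15/2$. So neither $\lambda$ nor $\lambda_\pm$ is in the root lattice, and their difference is. The lemma applies and contradicts $|\lambda|^2=19/2$.

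\smallskip
This proves Theorem \ref{thm-sph}, and with it Theorem \ref{thm-main}(a). \qed

\section{Proof of the main theorem}\label{sec-proof}

Let $G$ be of type $E_n$ and $\eta\ne0$. At most one simple factor of $M$ is not of type $A$. For a factor $D_k=\{2,\dots,k+1\}$ we use the usual coordinates, with vector node $k+1$.

\begin{theorem}\label{thm-list}
Let $\pi=J(\lambda,\mu)$ be Hermitian, with $\lambda$ integral and $\eta\neq0$ as in Theorem \ref{thm-main}(b) or (c). Then $\pi$ is unitary if and only if $\nu_H$ is Dynkin for every simple factor $H$ of $M$, except that one factor may be as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $H$ & condition & $\nu_H$\\ \hline\hline
$T_1$ & $\{2,\dots,5\}$ & $\eta_6=1$, $\{7\}$ is a factor with parameter $\alpha_7/2$ & $(2,2,1,0)$\\
$T_2$ & $\{2,\dots,6\}$ & $\eta_7=1$, $\{8\}$ is a factor with parameter $\alpha_8/2$ & $(3,2,2,1,0)$\\
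$T_3$ & $\{2,\dots,6\}$ & as for $T_2$ & $(2,2,1,0,0)$\\
$T_4$ & $\{2,\dots,7\}$ & $\eta_1=1$ & $\frac12(5,3,1,1,1,\pm1)$\\
$T_5$ & $\{2,\dots,7\}$ & $\eta_1=1$ & $\frac12(9,7,5,3,1,\pm1)$\\ \hline
\end{tabular}
\end{center}
In all these cases, $\pi$ is a summand of a representation induced from a spherical special unipotent representation tensored with a unitary character.
\end{theorem}

Clearly this implies Theorem \ref{thm-main}(b) and (c). We first prove necessity, so assume that $\pi$ is unitary. By Theorem \ref{thm-bl}, each $Z_H(\nu_H)$ is positive on the adjoint type. In particular $\nu_H$ lies in the FPP of $H$. Type $E_7$ does not occur as a factor, by the hypothesis on $\eta$.

\subsection{Factors of type $A$}\label{sec-A}
The eigenvalues of $\nu_H$ on the standard module are symmetric about $0$. So $\nu_H$ is Dynkin if and only if $m_j\le m_{j-1}$ for all $j\ge1$. If this fails, Lemma \ref{lem-steps}(c) gives a step of range $1$, which contradicts Corollary \ref{cor-cas}. Hence $\nu_H$ is Dynkin. This argument is valid in any simply laced group.

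\subsection{A factor $D_k$ with integer coordinates}
If $k$ is odd, the Hermitian condition forces a zero coordinate. If $k=4$, triality lets us choose the vector node so that the coordinates are integers. So this subsection covers every factor of type $D$, except $D_6$ with half-odd coordinates.

Suppose that $\nu_H$ is not Dynkin. Then $m_j>m_{j-1}$ for some $j\ge1$, and Lemma \ref{lem-steps}(c) gives a step. If $j=1$, the last sentence of Proposition \ref{prop-cas} makes the adjoint type negative. So $m_1\le m_0$. By Corollary \ref{cor-cas}, the vector node must have a neighbor $i$ outside $H$ with $\eta_i=1$.

Now $\langle\lambda,\alpha_i^\vee\rangle=\frac12+\langle\nu,\alpha_i^\vee\rangle$ is an integer, and so is $\langle\nu_H,\alpha_i^\vee\rangle$. Hence a second factor of $M$ is adjacent to $i$ and contributes a half-odd number. That factor is $A_1$ or $A_2$, and Dynkin points of $A_2$ lie in the root lattice. It follows that $H=\{2,\dots,k+1\}$ with $k=4$ or $5$, that $i=k+2$, and that $\{k+3\}$ is a factor with parameter $\alpha_{k+3}/2$. On $D_{k+2}=\{2,\dots,k+3\}$ we then have
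\begin{equation}\label{eq-D}
\eta=(1,1,0,\dots,0),\qquad\lambda=(1,0,\nu_H),\qquad\mu=(0,-1,\nu_H).
\end{equation}

The points of the FPP that satisfy $m_1\le m_0$ and are not Dynkin are those of $T_1$, $T_2$, $T_3$, together with $(2,2,2,1,0)$ and $(3,3,2,1,0)$. For the last two, the weight $\lambda$ in \eqref{eq-D} has $m_j>m_{j-1}$ for $j=2$ and $j=3$ respectively. The resulting step satisfies \eqref{eq-cas}, since $2(j-1)\ge1$. Its range at the spin nodes is $1$. So Corollary \ref{cor-cas}, with $L$ of type $D_7$, excludes them.

\subsection{A factor $D_6$ with half-odd coordinates}\label{sec-D6}
Put $a=\eta_1$. In $E_8$, integrality makes $\eta_8$ odd. Choose coordinates in which all entries of $\nu_H$ are positive. Since $\nu_H$ is in the FPP, the sequence $(m_{1/2},m_{3/2},\dots)$ is a composition of $6$ with $m_{1/2}\ge2$.

The varieties $Y_i$ are $Gr(2,m_{1/2})$ and the products $\mathbb P^{m_j-1}\times\mathbb P^{m_{j+1}-1}$. One finds $E(\nu_H)=1$ for $(5,1)$, for $(2,4)$, and for every composition with a part $3$. The compositions $(6)$, $(4,2)$ and $(2,2,2)$ are Dynkin.

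For $(2,1,2,1)$ and $(2,1,1,2)$, Lemma \ref{lem-steps}(c) gives a step with $j\ge5/2$. Corollary \ref{cor-cas} excludes these with $L=M$, unless $\eta_8=1$. In that case take $L$ of type $D_7$. There $\eta=(1,0,\dots,0)$, and $\lambda=(\frac12,\nu_H)$ has a step with the same $j$.

Three parameters remain. For each we give a step $\nu_H\to\nu'$, with $\xi=\nu_H-\nu'$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$2\nu_H$ & $\nu'$ & $2\xi$ & $(\nu',\xi)$\\ \hline\hline
$(5,3,1,1,1,1)$ & $(2,1,1,1,1,0)$ & $(1,1,-1,-1,-1,1)$ & $0$\\
$(9,7,5,3,1,1)$ & $(5,3,2,1,1,0)$ & $(-1,1,1,1,-1,1)$ & $0$\\
$(7,5,3,3,1,1)$ & $(3,2,2,1,1,0)$ & $(1,1,-1,1,-1,1)$ & $3/2$\\ \hline
\end{tabular}
\end{center}
The first two are steps by Lemma \ref{lem-steps}(a) and (b), applied to subdiagrams $A_4$ and $A_2$. For the third, let $e$ be the sum of root vectors for
$$\epsilon_1-\epsilon_2,\quad\epsilon_2-\epsilon_4,\quad\epsilon_3-\epsilon_5,\quad\epsilon_4-\epsilon_6,\quad\epsilon_4+\epsilon_6,\quad\epsilon_5+\epsilon_6 .$$
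It has Jordan type $[7,5]$ and neutral element $2\nu'$, so it is Richardson for $\nu'$. It lies in $\fru_{\nu_H}$, which has the same dimension as $\fru_{\nu'}$. So it is Richardson for $\nu_H$ as well.

By Corollary \ref{cor-cas}, all three parameters are excluded if $a\ge3$. Let $\omega$ be the fundamental weight of the spin node adjacent to node $1$. Integrality gives $a\equiv2(\nu_H,\omega)\pmod2$. If $a=2$, this shows that $\xi$ is not conjugate to $\omega$ in the first two rows. Its range is then $2$, and these rows are excluded. If $a=1$, they are $T_4$ and $T_5$.

It remains to exclude the third row for $a=1,2$. We work in the Levi subgroup $E_7$, with highest root $\beta$. There $\eta=a\beta$ and $\lambda=\nu_H+\frac a2\beta$. The roots outside $D_6\times A_1$ are $\pm\frac12\beta+\omega'$, with $\omega'$ conjugate to $\omega$. The number of minus signs in $\omega'$ is odd for $a=1$ and even for $a=2$.

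Put $\lambda'=\nu'+\frac12\beta$. It is integral, and $2\lambda'$ is the neutral element of $e+e_\beta$. So $e+e_\beta$ is Richardson for $\lambda'$, and it lies in $\fru_\lambda$. Each of $\lambda$ and $\lambda'$ vanishes on exactly seven pairs of roots: two in $D_6$, and five of the form $\pm(\frac12\beta+\omega')$. Hence $\lambda\to\lambda'$ is a step.
\begin{itemize}
\item For $a=1$, the difference $\lambda-\lambda'=\xi$ is minuscule, and \eqref{eq-cas} reads $3\ge1$.
\item For $a=2$, the difference $\xi+\frac12\beta$ is a root, and \eqref{eq-cas} reads $4\ge4$.
\end{itemize}
In $E_8$, the hypothesis on $\eta$ gives $\eta_8\ge3$. So Corollary \ref{cor-cas} applies in both groups.

\subsection{A factor $E_6$}
The Hermitian condition puts $\nu_H$ in the root lattice. If $\eta_7=1$, integrality therefore forces $\{8\}$ to be a factor of $M$. Then $\eta=\varpi_7$ in $E_8$, which is excluded. So $\eta_7\ge2$, and the $K$-types in Proposition \ref{prop-e6} are bottom layer. Hence $\nu_H$ is Dynkin. This completes the proof of necessity.

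\subsection{Sufficiency}
If every $\nu_H$ is Dynkin, then $\pi$ is a constituent of $\Ind_M^GJ_M(\lambda,\mu)$, which has the required form and is unitary by Theorem \ref{thm-unip}. By induction in stages, it remains to realize $T_1,\dots,T_5$ in this way in the groups $D_6$, $D_7$, $D_7$, $E_7$, $E_7$ respectively.

Consider the unitary representations $\Ind_L^{G'}Z_L(\lambda_0)$ for the following Dynkin points:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G'$ & $L$ & $\lambda_0$ in $L$ & dominant form in $G'$\\ \hline\hline
$D_6$ & $D_5$ & $(2,2,1,1,0)$ & $(2,2,1,1,0,0)$\\
$D_7$ & $D_6$ & $(3,2,2,1,1,0)$ & $(3,2,2,1,1,0,0)$\\
$E_7$ & $E_6$ & $\rho-\varpi_4$ & $\varpi_1+\varpi_4+\varpi_6$\\ \hline
\end{tabular}
\end{center}
In each row, Proposition \ref{prop-adj}(a) shows that the adjoint type has multiplicity one in both $Z_L(\lambda_0)$ and $Z_{G'}(\lambda_0)$. By Frobenius reciprocity it has multiplicity two in the induced representation, the second copy coming from the center of $L$. So there is a unitary summand $J(\lambda_0,s_i\lambda_0)$, with $\lambda_0$ now dominant for $G'$, whose lowest $K$-type is the adjoint type.

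In the first two rows, let $s_i$ interchange two coordinates $j$ and $j-1$. The Levi subgroup $M$ of this summand has a factor $A_1$ on which $\langle\nu,\alpha^\vee\rangle=2j-1$. Section \ref{sec-A} forces $j=1$. The parameter is then conjugate to \eqref{eq-D}, so the summand is $T_1$ or $T_2$ respectively. The module $T_3$ is a constituent of the representation induced from $T_1$ and the trivial character of $GL(1)$.

In the third row, the summand has $\eta=\varpi_1$ and $|\nu|^2=42-\frac12$. Similarly, inducing $T_1$ from $D_6$ to $E_7$ gives a unitary constituent with $\eta=\varpi_1$ and $|\nu|^2=10-\frac12$. In both cases $\nu$ has half-odd coordinates. By Section \ref{sec-D6}, it is Dynkin or it is the parameter of $T_4$ or $T_5$. The half-odd Dynkin points have squared length $\frac32$, $\frac{11}2$ or $\frac{35}2$. The parameters of $T_4$ and $T_5$ have squared length $\frac{19}2$ and $\frac{83}2$, and in each case integrality determines the sign. So the two constituents are $T_5$ and $T_4$.

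This completes the proof of Theorem \ref{thm-list}, and of Theorem \ref{thm-main}. \qed

\end{document}
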